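\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fr}{{\mathfrak r}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Poif}{{\mathcal P}_+^\uparrow}
\newcommand{\ProPoi}{{\mathcal P}_+}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
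\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Modular Localization and the Regularity Conjecture]
{Modular Localization and the Regularity Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An (anti-)unitary representation of a Lie group with an Euler element
determines a family of standard subspaces, indexed by wedges. We prove
that the intersection of the subspaces of all wedges near a given one is
standard, for every such group and every representation. This is the
Regularity Conjecture of Beltiţă and Neeb. The neighbourhood does not
depend on the representation, and it may be enlarged by any compact subset
of the solvable radical. On Minkowski spacetime we show, with no spectrum
condition, that a family of wedges has a standard intersection whenever
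the wedges share an open set and so do their causal complements. This
contains the theorem of Brunetti, Guido and Longo on the standardness of
spacelike cones.
\end{abstract}
\maketitle

\section{Introduction}

In a quantum theory with the Bisognano-Wichmann property, the states
localized in a wedge are determined by the symmetry. Brunetti, Guido and
Longo \cite{BGL} made this into a definition of localization. Their
procedure has three steps:
\begin{enumerate}
\item Choose an (anti-)unitary representation of the symmetry group.
\item Attach to each wedge the standard subspace whose modular data are
given by the boosts and the reflection of that wedge.
\item Attach to a smaller region the intersection of the subspaces of the
wedges that contain it.
\end{enumerate}
The second step never fails. The third may, since an intersection of
standard subspaces can be zero. The central result of \cite{BGL},
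Theorem~4.4 there, asserts that for positive energy representations of the
Poincar\'e group the subspace of a spacelike cone is standard. Fields
generating these subspaces were found by Mund, Schroer and Yngvason
\cite{MSY}. Longo, Morinelli and Rehren \cite{LMR} showed that the
subspace of a double cone vanishes in the case of infinite spin.

The first two steps were carried over to general Lie groups by Morinelli
and Neeb \cite{MN21}. The generator of the boosts is replaced by an Euler
element $h$ of the Lie algebra of a connected group $G$. One obtains a
standard subspace $\calK$, and the third step concerns the spaces
\[
\calK_A=\bigcap_{g\in A}U(g)\calK,\qquad A\subset G .
\]
The representation $U$ is called \emph{regular} if $\calK_N$ is standard
for some neighbourhood $N$ of the identity. The Euler condition is forced
here: if $U$ has discrete kernel and $\calK_N$ is standard, a non-central
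generator of the modular group must be an Euler element
\cite[Theorem~3.1]{MN24}.

The converse question was raised in \cite{MN24}. That every representation
is regular is the \emph{Regularity Conjecture},
\cite[Conjecture~6.1]{BN} and \cite[Conjecture~5.15]{Ne}. It was known for
reductive groups \cite{FNO,MN24}, under positivity conditions on the
spectrum \cite[Section~4.1]{MN24}, and for the affine group of the line
and the four-dimensional split oscillator group \cite{BN}.

In this paper we prove the conjecture in a stronger form
(Theorem~\ref{main}). There is a neighbourhood $N$ of the identity such
that
\[
\calK_{NQ}\ \text{ is standard}
\]
for every representation and every non-empty compact subset $Q$ of the
solvable radical of $G$. Nothing is assumed on the structure of $G$ or on
the spectrum of $U$. For a solvable group, therefore, every compact family
of wedges has a standard intersection.

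For the Poincar\'e group we obtain a global statement
(Theorem~\ref{mink}). If $\calF$ is a family of wedges and both
\[
\bigcap_{W\in\calF}W\qquad\text{and}\qquad\bigcap_{W\in\calF}W'
\]
have interior points, then $\bigcap_{W\in\calF}\calK_W$ is standard in
every representation, including those with spacelike momenta. Neither
hypothesis can be omitted, and the standard property for spacelike cones
follows at once.

Both results rest on the observation that the regular representation
controls all the others (Theorem~\ref{transfer}). The regular
representation of the Lorentz group plays a related part in the appendix
of \cite{BGL}. For a general group we produce vectors in $L^2(G)$ as
smeared boundary values of holomorphic functions. This scheme comes from
\cite{FNO}, where the complex domain is the crown of Akhiezer and Gindikin
\cite{AG}, and from \cite{BN}, where it is put in axiomatic form. What was
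missing in general is a domain that contains the complexified modular
orbits and still carries enough holomorphic functions. We construct an
invariant Stein domain of this kind in the Appendix, and find the
functions by H\"ormander's estimate. For square integrable holomorphic
functions in the presence of a group action compare \cite{GHS}; our use of
Gaussians along a totally real submanifold is in the spirit of \cite{HW}.

Our subject is the standard property. We do not extend the intersection
property or the type III$_1$ property of \cite{BGL}, and for a general
group we do not determine the largest sets $A$ with $\calK_A$ standard.

\section{Wedge subspaces and Euler elements}

Let $G$ be a connected Lie group with Lie algebra $\fg$. An \emph{Euler
element} is an $h\in\fg$ such that $\ad h$ is non-zero and diagonalizable
with eigenvalues in $\{1,0,-1\}$. The eigenspaces give a grading
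\[
\fg=\fg_1\oplus\fg_0\oplus\fg_{-1}.
\]
We assume that the involution $e^{i\pi\ad h}$ of $\fg$ is the differential
of an automorphism $\tau$ of $G$, as is always the case if $G$ is simply
connected.

An \emph{(anti-)unitary representation} of $G_\tau=G\rtimes\{1,\tau\}$ is
a strongly continuous unitary representation $U$ of $G$ on a Hilbert space
$\calH$, together with an antiunitary involution $J$ such that
$JU(g)J=U(\tau(g))$. Following \cite{BGL,MN21} we set
\[
\Delta^{it}=U(\exp(-2\pi th)),\qquad S=J\Delta^{1/2},\qquad
\calK=\{\xi\in D(S):S\xi=\xi\}.
\]
Then $\calK$ is \emph{standard}: it is a closed real subspace which is
separating, $\calK\cap i\calK=\{0\}$, and cyclic,
$\overline{\calK+i\calK}=\calH$. Its Tomita operator is $S$. For
$A\ne\emptyset$ the space $\calK_A$ is separating, so it is standard as
soon as it is cyclic.

We shall use two immediate facts.
\begin{itemize}
\item[{\bf (a)}] {\bf Stability.} If $X\in\fg_0$, then $U(\exp X)$
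commutes with $\Delta$ and $J$, and hence preserves $\calK$.
\item[{\bf (b)}] {\bf Pull-back.} Let $\hat G$ be a simply connected Lie
group with Euler element $\hat h$, and $p:\hat G\to G$ a homomorphism with
$dp(\hat h)=h$. Then $p$ intertwines the two involutions, $(U\circ p,J)$
is an (anti-)unitary representation, and
$\calK_A(U\circ p)=\calK_{p(A)}(U)$.
\end{itemize}
The spaces $L^1(G)$ and $L^2(G)$ refer to a left Haar measure $dx$. On
both, $G$ acts by $(\lambda(g)f)(x)=f(g^{-1}x)$. The letter $C$ denotes
positive constants which may change from line to line.

\section{Intersections and the regular representation}

Let $V$ be a strongly continuous isometric representation of $G$ on a
complex Banach space $X$, and $A\subset G$ a non-empty set. We denote by
$X_A$ the linear space of those $\xi\in X$ for which there is a
$\xi'\in X$ with the following property. For every $g\in A$ there is a
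bounded continuous $X$-valued function $F_g$ on the strip
$0\le\Im z\le\pi$, holomorphic in the interior, such that for $t\in\R$
\begin{equation}\label{strip}
F_g(t)=V(\exp(th)g^{-1})\xi,\qquad
F_g(t+i\pi)=V(\exp(th)\tau(g)^{-1})\xi'.
\end{equation}
The point is that $\xi'$ does not depend on $g$. The next proposition is a
variant of \cite[Proposition~4.1]{BGL}.

\begin{Prop}\label{crit}
For an (anti-)unitary representation, $\calH_A=\calK_A+i\calK_A$.
\end{Prop}

\begin{proof}
By the spectral theorem, a function as in (\ref{strip}) exists if and only
if $U(g)^{-1}\xi\in D(\Delta^{1/2})$ and
$\Delta^{1/2}U(g)^{-1}\xi=U(\tau(g))^{-1}\xi'$. On applying $U(g)J$, this
becomes $S_g\xi=J\xi'$, where $S_g=U(g)SU(g)^{-1}$ is the Tomita operator
of $U(g)\calK$. If this holds for all $g\in A$, then $\xi+J\xi'$ and
$i(\xi-J\xi')$ belong to $\calK_A$, so $\xi\in\calK_A+i\calK_A$.
Conversely, for $\xi=\xi_1+i\xi_2$ with $\xi_j\in\calK_A$ take
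$\xi'=J(\xi_1-i\xi_2)$.
\end{proof}

\begin{Thm}\label{transfer}
For a non-empty set $A\subset G$ the following are equivalent:
\begin{itemize}
\item[$(i)$] $\calK_A$ is standard for every (anti-)unitary representation
of $G_\tau$.
\item[$(ii)$] $L^2(G)_A$ is dense in $L^2(G)$.
\item[$(iii)$] $L^1(G)_A$ is dense in $L^1(G)$.
\end{itemize}
\end{Thm}

\begin{proof}
$(i)\Rightarrow(ii)$. Apply Proposition~\ref{crit} to $\lambda$, with
$Jf=\overline{f\circ\tau}$.

$(ii)\Rightarrow(iii)$. The pointwise product
$L^2(G)\times L^2(G)\to L^1(G)$ is bounded, complex bilinear and
$G$-equivariant. Multiplying the functions $F_g$, we get
\begin{equation}\label{prod}
L^2(G)_A\cdot L^2(G)_A\subset L^1(G)_A .
\end{equation}
Since the product map is onto, the left hand side is dense.

$(iii)\Rightarrow(i)$. For $\psi\in\calH$, the map
$f\mapsto U(f)\psi=\int f(x)U(x)\psi\,dx$ is a bounded intertwiner from
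$L^1(G)$ to $\calH$. It therefore sends $L^1(G)_A$ into $\calH_A$. So the
closure of $\calH_A$ contains $U(f)\psi$ for all $f\in L^1(G)$, and hence
contains $\psi$.
\end{proof}

\section{Families of wedges in Minkowski spacetime}

In this section $G=\Poif$ is the connected Poincar\'e group of $\R^d$,
$d\ge3$. We write $q\cdot y$ for the Minkowski product, $V_+$ for the open
forward cone, and $W_1=\{y:y_1>|y_0|\}$. The boost generator
$hy=(y_1,y_0,0,\dots,0)$ is an Euler element. The matrix $R=e^{i\pi h}$ is
the reflection about the edge of $W_1$, we have $\tau(g)=RgR$, and
$G_\tau=\ProPoi$. The subspace of the wedge $W=gW_1$ is
$\calK_W=U(g)\calK$, and $W'$ is the opposite open wedge.

\begin{Thm}\label{mink}
Let $\calF$ be a non-empty family of wedges such that
$\bigcap_{W\in\calF}W$ and $\bigcap_{W\in\calF}W'$ both have interior
points. Then $\bigcap_{W\in\calF}\calK_W$ is standard for every
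(anti-)unitary representation of $\ProPoi$.
\end{Thm}

\begin{proof}
Put $A=\{g:gW_1\in\calF\}$. We identify a function of $(a,\Lambda)\in G$
with its Fourier transform in $a$, a function of $(q,\Lambda)$. Then
\[
(\lambda(b,M)\varphi)(q,\Lambda)=e^{iq\cdot b}\varphi(M^{-1}q,M^{-1}\Lambda).
\]
Let $L^2_\pm\subset L^2(G)$ consist of the functions vanishing for
$q\notin\pm V_+$. We first show that $L^2(G)_A\cap L^2_+$ is dense in
$L^2_+$, by the usual computation for free fields.

Let $\calO$ be a non-empty open set contained in all $W\in\calF$. Take
$f\in C_c^\infty(\calO)$, $\kappa\in C_c^\infty(V_+)$, and a polynomial
$P$ in the matrix entries of $\Lambda$. For a complex Poincar\'e
transformation $\gamma=(b,M)$ set
\[
\varphi_\gamma(q,\Lambda)=P(M^{-1}\Lambda)\,\kappa(\Lambda^{-1}q)
\int e^{iq\cdot\gamma y}f(y)\,dy .
\]
Then $\lambda(g)\varphi_\gamma=\varphi_{g\gamma}$ for $g\in G$. For
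$g\in A$ put $F_g(z)=\varphi_{\exp(zh)g^{-1}}$.

If $y\in\supp f$, then $g^{-1}y\in W_1$, so the imaginary part of
$e^{ish}g^{-1}y$ lies in $\overline{V_+}$ for $0\le s\le\pi$. For
$q\in V_+$ the exponential occurring in $F_g(is)$ thus has modulus at most
one. Its phase is affine in $y$, with gradient of Euclidean length
comparable to $|q|$. Integration by parts shows that the integral
decreases rapidly in $q\in V_+$, uniformly in $s$. Moreover, the set of
$\Lambda$ with $\Lambda^{-1}q\in\supp\kappa$ is contained in a translate
of a fixed compact set, and $\|\Lambda\|\le C|q|$ on it. Since
$F_g(t+is)=\lambda(\exp th)F_g(is)$, it follows that $F_g$ is a bounded
continuous $L^2_+$-valued function on the strip, holomorphic in the
interior. As $\exp(i\pi h)g^{-1}=\tau(g)^{-1}R$, condition (\ref{strip})
holds with $\xi=\varphi_e$ and $\xi'=\varphi_R$. Thus
$\varphi_e\in L^2(G)_A$.

Suppose that $\psi\in L^2_+$ is orthogonal to all these vectors. For fixed
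$P$ and $\kappa$, the function
\[
q\longmapsto\int\overline{\psi(q,\Lambda)}\,P(\Lambda)\,
\kappa(\Lambda^{-1}q)\,d\Lambda
\]
is tempered and supported in $\overline{V_+}$, and its Fourier transform
vanishes on $\calO$. That transform is the boundary value of a function
holomorphic in a tube, so it vanishes identically. Let $P$ range over the
monomials, and $\kappa$ over a countable family without common zeros in
$V_+$. For almost every $q$, each compactly supported function
$\Lambda\mapsto\overline{\psi(q,\Lambda)}\kappa(\Lambda^{-1}q)$ then has
vanishing moments. Hence $\psi=0$.

The same argument shows that $L^2(G)_A\cap L^2_-$ is dense in $L^2_-$.
Here one takes $\kappa\in C_c^\infty(-V_+)$ and $f$ supported in
$\bigcap_{W\in\calF}W'$; the imaginary parts now lie in $-\overline{V_+}$.

By (\ref{prod}), the closure of $L^1(G)_A$ contains $L^2_+\cdot L^2_-$. In
particular it contains the functions $k_+(a)k_-(a)u(\Lambda)$, where $u$
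is continuous with compact support and $k_\pm$ has Fourier transform in
$C_c^\infty(\pm V_+)$. The span of the products $k_+k_-$ is translation
invariant. Their Fourier transforms have no common zero, because
$V_+-V_+=\R^d$. By Wiener's theorem this span is dense in $L^1(\R^d)$. So
$L^1(G)_A$ is dense, and Theorem~\ref{transfer} applies.
\end{proof}

\begin{rem}
$(1)$ Let $U$ have positive energy, and let $\calC$ be a spacelike cone
with vertex $0$. By isotony \cite[Theorem~3.4]{BGL}, the space of $\calC$
is the intersection of the $\calK_W$ over the wedges $W\supset\calC$ whose
edge contains $0$. For these wedges $W'=-W\supset-\calC$. So
Theorem~\ref{mink} gives the standard property in
\cite[Theorem~4.4]{BGL}, without a decomposition into irreducible
representations.

$(2)$ The hypothesis on the complements cannot be omitted: for infinite
spin, the wedges containing a double cone give the zero subspace
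\cite{LMR}. Passing to the complex conjugate representation exchanges
$\calK_W$ and $\calK_{W'}$, so the other hypothesis cannot be omitted
either.
\end{rem}

\section{Cyclicity for general symmetry groups}

We return to an arbitrary connected Lie group $G$ with an Euler element.
We write $\Rad(G)$ for its solvable radical.

\begin{Thm}\label{main}
There is a neighbourhood $N$ of the identity in $G$ such that $\calK_{NQ}$
is standard for every (anti-)unitary representation of $G_\tau$ and every
non-empty compact set $Q\subset\Rad(G)$. In particular, every
(anti-)unitary representation of $G_\tau$ is regular.
\end{Thm}

We first treat the case $Q=\{e\}$, for a simply connected group.

\subsection{Holomorphic functions on a complex domain}

Let $G$ be simply connected, of dimension $n$. Let $G_\C$ be the simply
connected group with Lie algebra $\fg_\C$, and $\eta:G\to G_\C$ the
canonical homomorphism, which need not be injective. Choose a scalar
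product on $\fg$ making the $\fg_j$ mutually orthogonal. We denote its
complex bilinear extension by $w\cdot w'$. Put $\fm=h^\perp$. This space
contains $\fg_{\pm1}$, and we write its elements as
$\zeta=\zeta_1+\zeta_0+\zeta_{-1}$. Consider
\[
T=G\times\{\zeta\in\fm:|\zeta|<r_0\}\times\R,\qquad
\iota(x,\zeta,s)=\eta(x)\exp(i\zeta)\exp(ish)\in G_\C .
\]
At $(e,0,s)$ the right trivialized differential of $\iota$ is
$(X,\zeta,\sigma)\mapsto X+i\zeta+i\sigma h$. Hence $\iota$ is a local
diffeomorphism if $r_0$ is small, and we give $T$ the complex structure
pulled back from $G_\C$. The group $G$ acts holomorphically on $T$ by left
multiplication in the first factor. We call $(\zeta,s)$ the \emph{base
point} of $Z=(x,\zeta,s)$. For $0<r\le r_0/2$ set
\[
T_r=\{(x,\zeta,s):0<s<\pi,\ |\zeta|<r\sin s\},\qquad Z_*=(e,0,\pi/2).
\]
The base of $T_r$ is convex, with two tips $(0,0)$ and $(0,\pi)$.

Theorem~\ref{stein} in the Appendix provides a $G$-invariant Stein domain
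$D$, with $T_{2r}\subset D\subset T_{r_0/2}$ for some $r>0$, on which a
function
\[
\rho=\alpha|\zeta|^2+\delta(s-\pi/2)^2,\qquad\alpha,\delta>0,
\]
is strictly plurisubharmonic. We fix $D$, $r$ and $\rho$.

Let $\Theta$ be the pull-back to $T$ of $(\det\Ad)^{1/2}$ times a left
invariant holomorphic volume form of $G_\C$. On $D$ the measure
$|\Theta|^2$ is comparable to $\det\Ad(x)\,dx\,d\zeta\,ds$, and
$\det\Ad(x)\,dx$ is the image of $dx$ under inversion. Thus
\begin{equation}\label{norm}
\int_D|\varphi|^2|\Theta|^2\asymp
\iint|\varphi(x^{-1},\zeta,s)|^2\,dx\,d\zeta\,ds .
\end{equation}
Let $\calB$ be the space of holomorphic functions on $D$ for which this
quantity is finite. For $\varphi\in\calB$ define
\[
\Phi(Z)(x)=\varphi(x^{-1}Z),\qquad Z\in T_r,\ x\in G .
\]

We need H\"ormander's estimate \cite{Ho} in the following form
\cite[Chapter~VIII, Theorem~6.1]{De}. On a Stein manifold of dimension $n$
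let $\omega$ be a K\"ahler form, and $\phi$ a smooth function with
$i\partial\bar\partial\phi\ge\omega$. If $v$ is a smooth, compactly
supported, $\bar\partial$-closed $(n,1)$-form, there is a smooth
$(n,0)$-form $u$ with $\bar\partial u=v$ and $\|u\|\le\|v\|$, the norms
being the $L^2$ norms for $\omega$ with weight $e^{-\phi}$. The norm of an
$(n,0)$-form does not depend on $\omega$.

\begin{Lemma}\label{bergman}
The following hold:
\begin{itemize}
\item[$(i)$] $\Phi:T_r\to L^2(G)$ is holomorphic,
$\Phi(yZ)=\lambda(y)\Phi(Z)$ for $y\in G$, and
$\|\Phi(x,\zeta,s)\|\le C(\sin s)^{-n}$.
\item[$(ii)$] The vectors $\Phi(Z)$, with $\varphi\in\calB$ and
$Z\in T_r$, span a dense subspace of $L^2(G)$.
\end{itemize}
\end{Lemma}

\begin{proof}
$(i)$. Equivariance is clear, so let $Z=(e,\zeta,s)\in T_r$. In the chart
$w\mapsto\exp(w)\iota(Z)$, the ball $B$ about $Z$ of radius $c\sin s$ lies
in $T_{2r}$, for a constant $c>0$ independent of $Z$. The mean value
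inequality gives
\[
|\varphi(x^{-1}Z)|^2\le C(\sin s)^{-2n}\int_B|\varphi(x^{-1}Z')|^2\,dZ'.
\]
The integral $\int|\varphi(x^{-1}Z')|^2dx$ depends only on the base point
of $Z'$. Integrating in $x$ and using (\ref{norm}), we obtain the bound.
Finally, $\Phi$ is locally bounded and its pairing with any element of
$C_c(G)$ is holomorphic, so $\Phi$ is holomorphic.

$(ii)$. The orthogonal complement of these vectors is $\lambda$-invariant.
Continuous functions are therefore dense in it, and it suffices to show
that each continuous $\psi$ in it satisfies $\psi(e)=0$.

Define holomorphic coordinates $w\in\fg_\C$ near $Z_*$ by
$\iota(Z)=\exp(w)\iota(Z_*)$. Since $w(x,0,\pi/2)=\log x$ is real, there
is an $M\ge1$ such that $|\Im w|^2\le M\rho$ near $Z_*$. Choose a smooth
cutoff $\vartheta$, supported in this neighbourhood and equal to $1$ near
$Z_*$. For $k\ge1$ put
\[
\varphi_k^0=k^{n/2}\vartheta\,e^{-kw\cdot w},\qquad \phi_k=4Mk\rho .
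\]
On the support of $\vartheta$ we have
$|e^{-kw\cdot w}|^2e^{-\phi_k}\le e^{-2k|w|^2}$, and $w$ is bounded away
from zero on the support of $\bar\partial\vartheta$. Apply H\"ormander's
estimate with $\omega=i\partial\bar\partial\rho$, $\phi=\phi_k$ and
$v=\bar\partial\varphi_k^0\wedge\Theta$. We obtain functions $u_k$ with
\[
\bar\partial u_k=\bar\partial\varphi_k^0,\qquad
\int_D|u_k|^2e^{-\phi_k}|\Theta|^2\le Ce^{-ck},
\]
for some $c>0$. As $\rho$ is bounded, $\varphi_k=\varphi_k^0-u_k$ belongs
to $\calB$. Hence
\[
\int_G\overline{\psi(x)}\,\varphi_k(x^{-1},\zeta,s)\,dx=0
\]
for all $(\zeta,s)$ in the base of $T_r$.

We average this identity over the ball of radius $1/k$ about $(0,\pi/2)$
in the $n$-dimensional base. There the $\phi_k$ are uniformly bounded. By
(\ref{norm}) and the Schwarz inequality, the contribution of $u_k$ is
$O(k^{n/2}e^{-ck/2})$. In the contribution of $\varphi_k^0$ we have
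$w=-\log x+O(1/k)$, so that $kw\cdot w=k|\log x|^2+O(|\log x|+1/k)$.
Substitute $\log x=X/\sqrt k$. By dominated convergence, this contribution
tends to a positive multiple of $\overline{\psi(e)}$. Therefore
$\psi(e)=0$.
\end{proof}

\subsection{Boundary values}

The left invariant vector fields of $G_\C$ lift to $T$. For $g=\exp X$,
with $X\in\fg$ small, let $Zg$ be the image of $Z$ under the time one flow
of $X$. Then $\iota(Zg)=\iota(Z)\eta(g)$. This local right action is
holomorphic and commutes with the left action of $G$. Since the base of
$\overline{T_r}$ is compact, it is defined on all of $\overline{T_r}$ for
$g$ in a fixed neighbourhood of $e$. From
$\exp(i\pi h)\eta(g)=\eta(\tau(g))\exp(i\pi h)$ we get
\begin{equation}\label{tips}
(x,0,0)g=(xg,0,0),\qquad(x,0,\pi)g=(x\tau(g),0,\pi).
\end{equation}

The induced map of the base depends smoothly on $X$, is the identity for
$X=0$, and fixes both tips. A base point of $T_r$ is within distance
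$C\sin s$ of a tip, so it is moved by at most $C|X|\sin s$. We may
therefore choose a symmetric open neighbourhood $N$ of $e$ such that
\[
T_{r/2}N\subset T_r,\qquad T_{r/4}N\subset T_{r/2},
\]
and such that the action of $N$ on $T_{r/2}$ changes $\sin s$ at most by a
factor $2$.

\begin{Prop}\label{local}
$L^2(G)_N$ is dense in $L^2(G)$.
\end{Prop}

\begin{proof}
For $\varphi\in\calB$ and $f\in C_c^\infty(N)$ define
\[
\Phi_f(Z)=\int f(g)\Phi(Zg)\,dg,\qquad Z\in T_{r/2}.
\]
This map is holomorphic and $G$-equivariant, and its norm is
$O((\sin s)^{-n})$. For $y$ close to $e$ we have
\begin{equation}\label{shift}
\Phi_f(Zy)=\Phi_{\lambda(y)f}(Z).
\end{equation}
Hence the derivative of $\Phi_f$ along the left invariant field $X\in\fg$
is $\Phi_{d\lambda(X)f}$. By holomorphy, its derivative along $iX$ is
$i\Phi_{d\lambda(X)f}$.

Now $\partial_s$ is the left invariant field $ih$. Thus all the
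derivatives $\partial_s^j\Phi_f$ are $O((\sin s)^{-n})$, with the same
exponent $n$. The segment from $(x,\zeta,s)$ to $(x,\zeta,\pi/2)$ stays in
$T_{r/2}$. Taylor's formula along it, with the integral remainder
containing $\partial_s^{n+1}\Phi_f$, shows that $\Phi_f$ is bounded. The
same applies to each $\Phi_{d\lambda(X)f}$. Consequently
$(\zeta,s)\mapsto\Phi_f(e,\zeta,s)$ has bounded first derivatives on a
convex set, and is Lipschitz. So $\Phi_f$ extends continuously to
$\overline{T_{r/2}}$. Put
\[
\xi_f=\Phi_f(e,0,0),\qquad\xi_f'=\Phi_f(e,0,\pi).
\]

The map $z=t+is\mapsto(\exp th,0,s)$ is holomorphic, since its composition
with $\iota$ is $\exp(zh)$. For $g\in N$ the function
\[
F_g(t+is)=\Phi_f\big((\exp th,0,s)g^{-1}\big)
\]
is therefore bounded and continuous on the strip, and holomorphic in the
interior. By (\ref{tips}) and equivariance it satisfies (\ref{strip}),
with $\xi=\xi_f$ and $\xi'=\xi_f'$. Thus $\xi_f\in L^2(G)_N$.

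Let $\psi$ be orthogonal to $L^2(G)_N$. For small real $t$,
(\ref{shift}) gives $F_e(t)=\xi_{\lambda(\exp th)f}$. So $(\psi,F_e(z))$
vanishes on a boundary interval, and hence on the whole strip. At
$z=i\pi/2$ this reads
\[
\int f(g)\,(\psi,\Phi(Z_*g))\,dg=0,\qquad f\in C_c^\infty(N).
\]
The holomorphic function $(\psi,\Phi(\cdot))$ then vanishes on $Z_*N$,
which is totally real of real dimension $n$. As $T_r$ is connected, it
vanishes identically. Since $\varphi$ was arbitrary,
Lemma~\ref{bergman}~$(ii)$ gives $\psi=0$.
\end{proof}

\subsection{The radical}

To pass from small to arbitrary compact subsets of the radical, we lift
the problem to a group that has dilations.

\begin{proof}[Proof of Theorem~\ref{main}]
Now $G$ is any connected group. Let $\fr$ be the radical of $\fg$, and
$\fn=[\fg,\fr]$. This is a nilpotent ideal, of step at most $l\ge1$, say.
Let $\mathfrak f$ be the free $l$-step nilpotent Lie algebra on the vector
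space $\fn$. The adjoint action of $\fg$ on $\fn$ extends to an action on
$\mathfrak f$ by derivations preserving the degree. The canonical
homomorphism $\mathfrak f\to\fn$ is $\fg$-equivariant.

The element $h$ acts diagonalizably on $\mathfrak f$, with integer
eigenvalues. Let $\mathfrak i$ be the smallest $\fg$-invariant ideal of
$\mathfrak f$ containing the eigenspaces with eigenvalue outside
$\{1,0,-1\}$. It is graded by the degree, and is contained in the kernel
of $\mathfrak f\to\fn$. Thus $h$ is an Euler element of
\[
\hat\fg=(\mathfrak f/\mathfrak i)\rtimes\fg ,
\]
and the degree one part of $\mathfrak f/\mathfrak i$ is a copy of $\fn$.
For $t>0$, multiplication by $t^j$ in degree $j$ is an automorphism of
$\mathfrak f/\mathfrak i$ commuting with $\fg$. Composing with the
canonical map to $\fn\subset\fg$, we obtain a homomorphism
$\hat\fg\to\fg$ which is the identity on $\fg$ and is multiplication by
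$t$ in degree one. Let $p_t:\hat G\to G$ be the corresponding homomorphism
of the simply connected group $\hat G$.

By Proposition~\ref{local} and Theorem~\ref{transfer}, there is a
neighbourhood $\hat N$ of $e$ in $\hat G$ such that $\calK_{\hat N}$ is
standard in all representations. It contains a set $\exp(B')\exp(B)$,
where $B'$ and $B$ are open balls about $0$ in $\fg$ and in the degree one
copy of $\fn$. Put $N=\exp(B')\subset G$. By {\bf (b)}, applied to $p_t$,
the space $\calK_{N\exp(tB)}$ is standard for every $t>0$ and every
representation of $G_\tau$.

Finally, $\fr\cap\fg_{\pm1}\subset[h,\fr]\subset\fn$, so that
$\fr=\fn+(\fr\cap\fg_0)$. Let $H$ be the connected Lie subgroup with Lie
algebra $\fr\cap\fg_0$. The exponential map of a connected nilpotent group
is a covering, so the map $\fn\times H\to\Rad(G)$,
$(Y,y)\mapsto\exp(Y)y$, is open and onto. A compact $Q\subset\Rad(G)$ is
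therefore contained in $\exp(tB)H$ for some $t$. By {\bf (a)},
\[
\calK_{NQ}\supset\calK_{N\exp(tB)H}=\calK_{N\exp(tB)},
\]
and the proof is complete.
\end{proof}

\begin{Cor}
If $G$ is solvable, then $\calK_Q$ is standard for every non-empty compact
set $Q\subset G$ and every (anti-)unitary representation of $G_\tau$.
\end{Cor}

\begin{rem}
The set $Q$ in Theorem~\ref{main} cannot be an arbitrary compact subset of
$G$: for a representation of the Poincar\'e group on $\R^4$ without
invariant vectors, $\calK_W\cap\calK_{W'}=\{0\}$ \cite[Theorem~2.5]{BGL}.
Nor can it be an arbitrary subset of the radical. Indeed, let $G$ be the
``$ax+b$'' group, and suppose that $\calK_G$ is standard. Being invariant
under $\Delta^{it}$, it equals $\calK$. Then the translations commute with
$\Delta^{it}$, and so act trivially.
\end{rem}

Beltiţă and Neeb \cite{BN} showed that regularity is equivalent to the
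existence of a net on $G$ with the Reeh-Schlieder and Bisognano-Wichmann
properties. Such nets therefore always exist. We include the short
argument, which also gives one wedge region for all representations.

\begin{Cor}
There is an open set $W\subset G$, invariant under left multiplication by
$\exp(\R h)$, with the following property. For every (anti-)unitary
representation of $G_\tau$, the isotonous covariant net
\[
\calK(\calO)=\bigcap_{g:\ \calO\subset gW}U(g)\calK
\]
satisfies $\calK(W)=\calK$, and $\calK(\calO)$ is cyclic for every
non-empty open set $\calO\subset G$. An empty intersection is understood
to be $\calH$.
\end{Cor}

\begin{proof}
Take $N$ open in Theorem~\ref{main}, and put $W=\exp(\R h)N^{-1}$. If
$y\in\calO\subset gW$, then $g\in yN\exp(\R h)$. Hence $\calK(\calO)$
contains $U(y)\calK_N$, and is cyclic. The space $\calK(W)$ is a cyclic
closed real subspace of $\calK$, invariant under $\Delta^{it}$. Such a
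subspace equals $\calK$; see \cite[Section~2]{LMR}.
\end{proof}

\appendix

\section{An invariant Stein domain in the complexified group}

Here $G$ is simply connected, and $T$, $T_r$ and $\iota$ are as in
Section~5.1. We abbreviate plurisubharmonic to psh.

\begin{Thm}\label{stein}
There are $r,\alpha,\delta>0$ and a $G$-invariant Stein domain $D$, with
$T_{2r}\subset D\subset T_{r_0/2}$, on which
$\rho=\alpha|\zeta|^2+\delta(s-\pi/2)^2$ is strictly psh.
\end{Thm}

The domain will be cut out of $T_\eps$, for small $\eps$, by three
inequalities, one for each component of $\zeta$. We fix a $G$-invariant
Hermitian metric on $T$, and write $\calL f$ for the Levi form of $f$. In
the two lemmas below the constants, including those implied by
$O(\cdot)$, are independent of $\eps$.

\begin{Lemma}\label{zero}
There are $\alpha,\beta>0$ with the following property. Let $\eps$ be
small, $\delta=\beta\eps^2$, and $\nu\in\fm\cap\fg_0$ with $|\nu|\le1$.
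Then the Levi form of $\rho+\nu\cdot\zeta$ is positive definite at all
points with $|\zeta|\le\eps$ and $0\le s\le\pi$.
\end{Lemma}

\begin{proof}
Right multiplication by $\exp((t+i\sigma)h)$ lifts to the local
holomorphic flow
\[
(x,\zeta,s)\longmapsto(x\exp th,\ e^{-t\ad h}\zeta,\ s+\sigma).
\]
Its generator $E=\frac12(\partial_t-i\partial_\sigma)$ is a holomorphic
vector field without zeros, and
\[
Es=-\tfrac i2,\qquad E\zeta_0=0,\qquad
E|\zeta|^2=|\zeta_{-1}|^2-|\zeta_1|^2 .
\]
Because $E$ is holomorphic, $\calL f(E,v)=\bar v(Ef)$ for every
$(1,0)$-vector $v$. So $E$ lies in the kernel of $\calL s$ and of
$\calL(\nu\cdot\zeta)$, while
\[
\big|\calL|\zeta|^2(E,v)\big|\le C|\zeta||v|,\qquad
\calL|\zeta|^2(E,E)=|\zeta_1|^2+|\zeta_{-1}|^2\ge0 .
\]

Where $\zeta=0$ we have $\calL|\zeta|^2(v,v)=2|\partial\zeta(v)|^2$. The
kernel of this form is the largest complex subspace of the tangent space
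of $\{\zeta=0\}$. At $x=e$ that tangent space is $\fg+i\R h$, so the
kernel is $\C E$.

Write $v=v'+aE$ with $v'\perp E$. By $G$-invariance and compactness, there
are $c_0,C>0$ such that, for small $\eps$, at the points considered
\begin{align*}
\calL|\zeta|^2(v,v)&\ge c_0|v'|^2-C\eps|a||v'|,\\
\calL(\nu\cdot\zeta)(v,v)&\ge-C|v'|^2,\\
\calL(s-\pi/2)^2(v,v)&=2|\partial s(v)|^2+(2s-\pi)\calL s(v',v')
\ge\tfrac14|a|^2-C|v'|^2 .
\end{align*}
Take $\alpha=(2C+1)/c_0$ and $\beta=2\alpha^2C^2$. Once $\delta\le1$, the
Levi form of $\rho+\nu\cdot\zeta$ is at least
\[
|v'|^2-\alpha C\eps|a||v'|+\tfrac12\alpha^2C^2\eps^2|a|^2 ,
\]
which is positive definite.
\end{proof}

The components $\zeta_{\pm1}$ need a different device, because of the
factor $\eps^2$ above: the bound we are about to obtain for them has to be
of the same order $\eps$ as the aperture of $T_\eps$. We use a minimum of
imaginary parts of holomorphic functions.

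\begin{Lemma}\label{one}
Let $j=\pm1$ and $\fg_j\ne0$. For small $\eps$ there is a continuous
$G$-invariant function $f_j$ on $T_\eps$ such that $-\log f_j$ is psh on
$\{f_j>0\}$, and
\begin{equation}\label{fj}
f_j=\sin s\,\Big(\frac{\eps^2}4-\frac{|\zeta_j|^2}{\sin^2s}+O(\eps^3)\Big)
\end{equation}
uniformly on $T_\eps$.
\end{Lemma}

\begin{proof}
The map $(x,\zeta,s)\mapsto(x,-\zeta,s)$ is antiholomorphic from $T$ to
the corresponding manifold for $-h$, since it covers the complex
conjugation of $G_\C$. It therefore suffices to treat $j=1$.

The space $\fp=\fg_0\oplus\fg_{-1}$ is a subalgebra, and
\[
\mu(Y_0+Y_{-1})=\frac{\tr(\ad Y_0|_{\fg_1})}{\dim\fg_1}
\]
is a character of $\fp$ with $\mu(h)=1$. Every $\gamma$ near $e$ in $G_\C$
has a unique decomposition $\gamma=\exp(Y)\exp(b)$ with small
$Y\in\fp_\C$ and $b\in(\fg_1)_\C$. The functions $b(\gamma)=b$ and
$\chi(\gamma)=e^{\mu(Y)}$ are holomorphic, and so is
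\[
F_s(\gamma)=\chi(\gamma)\Big(\frac{\eps^2}4e^{is}
-e^{-is}\,b(\gamma)\cdot b(\gamma)\Big).
\]
Let $Y'\in\fp$ and $\sigma\in\R$ be small. Replacing $\gamma$ by
$\exp(Y')\gamma\exp(i\sigma h)$ multiplies $\chi$ by $e^{\mu(Y')+i\sigma}$
and $b$ by $e^{-i\sigma}$. Hence
\begin{equation}\label{equiv}
\frac{F_s}{|\chi|}\big(\exp(Y')\gamma\exp(i\sigma h)\big)
=\frac{F_{s+\sigma}}{|\chi|}(\gamma).
\end{equation}
For $m\in\fg_1$ with $|m|\le2\eps$, define
\[
k(m,\zeta,s)=\frac{\Im F_s}{|\chi|}\big(\exp(m)\exp(i\zeta)\big),\qquad
f_1(x,\zeta,s)=\min_{|m|\le2\eps}k(m,\zeta,s).
\]
Clearly $f_1$ is continuous and $G$-invariant.

We now estimate $k$. At $\gamma=\exp(m)\exp(i\zeta)$ write $b=b'+ib''$
with $b',b''\in\fg_1$, and $\chi=|\chi|e^{i\theta}$. Then
\[
k=\frac{\eps^2}4\sin(s+\theta)+\sin(s-\theta)\big(|b'|^2-|b''|^2\big)
-2\cos(s-\theta)\,b'\cdot b'' .
\]
For $\zeta=0$ we have $b=m$ and $\chi=1$. The derivative of $b$ with
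respect to $\zeta$ at $m=\zeta=0$ is $\zeta\mapsto i\zeta_1$. So
$b=m+i\zeta_1+O(|\zeta|(|m|+|\zeta|))$ and $\theta=O(|\zeta|)$. On
$T_\eps$ this gives
\[
b'=m+O(\eps^2\sin s),\qquad b''=\zeta_1+O(\eps^2\sin s),\qquad
\theta=O(\eps\sin s).
\]
In particular $\sin(s\pm\theta)=(1+O(\eps))\sin s$. Put $y=\zeta_1/\sin s$,
so that $|y|<\eps$. We obtain
\begin{align*}
\frac{k}{\sin s}
&=\frac{\eps^2}4+|m|^2-|y|^2\sin^2s-2\cos s\;m\cdot y+O(\eps^3)\\
&=\frac{\eps^2}4-|y|^2+|m-y\cos s|^2+O(\eps^3).
\end{align*}
This proves (\ref{fj}). Moreover $|m-y\cos s|\ge\eps$ when $|m|=2\eps$.
For small $\eps$ the minimum is thus attained only at points with
$|m|<2\eps$.

It remains to prove plurisubharmonicity. Fix a base point $(\zeta^0,s^0)$
where $f_1>0$, and a minimizer $m^0$ for it. By $G$-invariance it is
enough to work near $Z^0=(\exp m^0,\zeta^0,s^0)$. For $Z=(x,\zeta,s)$ near
$Z^0$, the element
\[
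\gamma(Z)=\iota(Z)\exp(-is^0h)=\eta(x)\exp(i\zeta)\exp(i(s-s^0)h)
\]
depends holomorphically on $Z$. We can write $x=\exp(Y')\exp(m)$, with
$Y'\in\fp$ near $0$ and $m\in\fg_1$ near $m^0$. In particular
$|m|<2\eps$. By (\ref{equiv}),
\[
\frac{\Im F_{s^0}(\gamma(Z))}{|\chi(\gamma(Z))|}=k(m,\zeta,s)\ge f_1(Z),
\]
with equality at $Z^0$. Therefore, near $Z^0$,
\[
-\log f_1\ge-\log\Im F_{s^0}(\gamma(\cdot))+\log|\chi(\gamma(\cdot))|,
\]
again with equality at $Z^0$. The right hand side is psh: its first term
is a convex function of a pluriharmonic function, and its second term is
pluriharmonic. So the continuous function $-\log f_1$ satisfies the
sub-mean value inequality on all small complex discs centred at $Z^0$. As
the base point was arbitrary, it is psh.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stein}]
Take $\alpha$ and $\delta=\beta\eps^2$ from Lemma~\ref{zero}, and set
\[
f_0=\delta s(\pi-s)-\alpha|\zeta|^2-|\zeta_0| .
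\]
Then $-f_0=\max_{|\nu|\le1}(\rho+\nu\cdot\zeta)-\delta\pi^2/4$ is psh on
$T_\eps$. Hence $-\log f_0$ is psh where $f_0>0$. Let
\[
D'=\{Z\in T_\eps:f_j(Z)>0\text{ for all }j\},
\]
where $j=\pm1$ is omitted if $\fg_j=0$. We use the inequalities
$\sin s\le s(\pi-s)\le\pi\sin s$ for $0\le s\le\pi$. On $D'$ we have
$|\zeta_0|\le\pi\beta\eps^2\sin s$ and, by (\ref{fj}),
\[
|\zeta_{\pm1}|^2\le(\eps^2/4+O(\eps^3))\sin^2s .
\]
Fix $\eps<r_0/2$ so small that these bounds imply
\begin{equation}\label{inside}
|\zeta|^2\le\tfrac23\eps^2\sin^2s\qquad\text{on }D',
\end{equation}
and that $f_{\pm1}>0$ on $T_{\eps/4}$. If $0<2r\le\eps/4$ and
$2r+4\alpha r^2<\delta$, then $T_{2r}\subset D'$. Let $D$ be the connected
component of $D'$ containing $T_{2r}$. It is $G$-invariant.

The function $\Psi=-\sum_j\log f_j$ is continuous, psh and $G$-invariant
on $D$. It is bounded below, since the $f_j$ are bounded above. On a
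sublevel set of $\Psi$ each $f_j$ is bounded away from zero. The bound on
$f_0$ keeps $s$ in a compact subinterval of $(0,\pi)$. Together with
(\ref{inside}), this shows that the sublevel sets of $\Psi$ in $D$ have
compact base.

To control the variable $x$, let $d_0(x)$ be the distance from $e$ to $x$
in a left invariant Riemannian metric on $G$. Put
$d(x)=\int d_0(xy)u(y)\,dy$, where $0\le u\in C_c^\infty(G)$ and
$\int u=1$. This function is smooth, non-negative and proper. Each of its
left invariant derivatives of positive order has the form
\[
\int\big(d_0(xy)-d_0(x)\big)u_1(y)\,dy,\qquad u_1\in C_c^\infty(G),
\]
and is bounded because $|d_0(xy)-d_0(x)|\le d_0(y)$. Hence the Levi form
of $(x,\zeta,s)\mapsto d(x)$ is bounded on $T_\eps$. On the other hand
$\calL\rho$ is uniformly positive there, by Lemma~\ref{zero} and
compactness. For large $M$, the function
\[
\Psi+d+M\rho
\]
is thus a continuous strictly psh exhaustion of $D$. A complex manifold
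carrying such a function is Stein, by Narasimhan's theorem \cite{Na}.
\end{proof}

\end{document}
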